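\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rW}{{\mathrm W}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\on}{\operatorname}
\newcommand{\is}{\simeq}
\newcommand{\barQ}{\bar{\mathbb Q}_\ell}

\begin{document}

\title{Transfer of central complexes as an equivariant direct image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.-H. Chen proved that central complexes on maximal tori can be transferred,
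monoidally and functorially, along homomorphisms of dual groups. We give a
simpler proof. The map of tori is always equivariant for some homomorphism of
Weyl groups, so the transfer is an ordinary equivariant direct image. It
preserves centrality because a homomorphism of dual groups carries connected
centralizers into connected centralizers. The argument uses no $z$-extensions
and does not distinguish between connected and disconnected centers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
We work over an algebraically closed field $k$ of characteristic $p>0$, with
coefficients in $\barQ$ for a prime $\ell\neq p$. To a connected reductive
group $G$ with maximal torus $T$ and Weyl group $\rW$, Chen \cite{C1,C2}
attached monoidal categories
\[D^{st}_\rW(T)\subset D^\circ_\rW(T)\subset D_\rW(T)\]
of strongly central and of central $\rW$-equivariant complexes on $T$. Let
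$(G',T',\rW')$ be a second such triple. A homomorphism
$\hat\rho:\hat G'\to\hat G$ of the complex dual groups yields a homomorphism
$\rho:T\to T'$. The main result of \cite{C3}, Theorem 4.3 there, says that
$\rho_!$ defines monoidal functors
\[\Phi_{\hat\rho}:D^\circ_\rW(T)\to D^\circ_{\rW'}(T'),\qquad
  \Phi_{\hat\rho}:D^{st}_\rW(T)\to D^{st}_{\rW'}(T'),\]
compatibly with composition in $\hat\rho$. This note gives a simpler proof of
that theorem in its full generality (Theorem \ref{main}).

The proof in \cite{C3} starts from a map $\rW'\to N_\rW(\rW_L)/\rW_L$, where
$L$ is a Levi subgroup of $G$. Before the functor can be defined, $\rW_L$ has
to be shown to act trivially on $\rho_!\mF$ for central $\mF$. This is done by
a computation with the coroots of $L$ and the conservativity of the Mellin
transform \cite{GL}. Centrality of $\rho_!\mF$ needs a second argument. For
groups with connected center it uses the theorem that stabilizers of tame
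characters are reflection groups. The general case is reduced to that one by
lifting $\hat\rho$ to central extensions \cite[Lemma 2.4.4]{Ko}, extending
characters along isogenies, and comparing stabilizers \cite[Lemma 2.9]{BD}.

We replace all of this group theory by Lemma \ref{lift}, whose two parts take
a few lines each.
\begin{enumerate}
\item There is always a homomorphism $\sigma:\rW'\to\rW$ for which $\rho$ is
equivariant. Thus $\rho_!\circ\sigma^*$ is a monoidal functor on the whole of
$D_\rW(T)$, and there is no action to descend.
\item The subgroups of $\rW$ in the definition of centrality are the Weyl
groups of connected centralizers in $\hat G$, and $\hat\rho$ respects connected
centralizers. Thus $\rho_!\circ\sigma^*$ preserves centrality.
\end{enumerate}
Part (2), applied to the identity of $\rW'$, also shows that on central
complexes the functor does not depend on $\sigma$, and compatibility with
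composition follows. This last step is the only one that uses conservativity.
Rather than quote that result, we include a short proof (Lemma \ref{mellin}).
Apart from the formalism of $\ell$-adic sheaves, our inputs are therefore the
Euler characteristic formula on $\bG_m$ and textbook facts on reductive groups.

\subsection{Earlier work}
The theorem is Chen's, as is the idea of testing a group action on $\rho_!\mF$
by the projection formula and conservativity. The existence of $\sigma$ is a
form of Howlett's splitting of $N_\rW(\rW_L)\to N_\rW(\rW_L)/\rW_L$ \cite{Ho}.
Berenstein, Greenstein and Li \cite[Section 3]{BGL} apply this splitting to
homomorphisms of reductive groups in their work on Hecke monoids. In the
context of transfer, $\sigma$ appears in \cite{LL} for $\hat G=GL_n$ and in
\cite[Example 3.1]{C3} for Levi subgroups and normal morphisms; see also
\cite[Section 5.4]{G} for a related comparison of Weyl groups. The passage from
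characters to semisimple elements of the dual group goes back to
\cite[Section 5]{DL}.

\section{Central complexes}

\subsection{}\label{formal}
Write $D(T)$ for the bounded derived category of constructible
$\barQ$-complexes on a torus $T$. We suppress the canonical isomorphisms
$g_!f_!\is(gf)_!$ from the notation. Let a finite group $\Gamma$ act on $T$ by
group automorphisms. The coefficients have characteristic zero, so, as in
\cite{BD,C3}, an object of $D_\Gamma(T)$ is a complex $\mF\in D(T)$ with
\emph{structure maps}
\[a_w:w_!\mF\xrightarrow{\ \sim\ }\mF\quad(w\in\Gamma),\qquad
  a_{vw}=a_v\circ v_!(a_w),\]
and a morphism is a morphism in $D(T)$ commuting with them. Convolution with
compact supports, denoted by $\star$, makes $D_\Gamma(T)$ a symmetric monoidal
category. Its unit is the skyscraper sheaf $\delta$ at $1\in T$.

A \emph{tame character} of $T$ is a continuous character
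$\chi:\pi_1^t(T)\to\barQ^\times$ of the tame fundamental group. Let $\mL_\chi$
be its Kummer local system, and put
\[H(\mF,\chi)=H^*_c(T,\mF\otimes\mL_\chi).\]
Let $\Gamma_\chi$ be the stabilizer of $\chi$. There is a unique
$\Gamma_\chi$-equivariant structure on $\mL_\chi$ that is trivial on the stalk
at $1$. Hence $\Gamma_\chi$ acts on $H(\mF,\chi)$ for $\mF\in D_\Gamma(T)$.

A $\Gamma$-equivariant homomorphism of tori $f:T\to T'$ gives a functor
$f_!:D_\Gamma(T)\to D_\Gamma(T')$, the structure maps of $f_!\mF$ being the
$f_!(a_w)$. Since $f$ commutes with multiplication, $f_!$ is symmetric monoidal
by the K\"unneth formula. Since $f(1)=1$, the identification
$f^*\mL_{\chi'}=\mL_{f^*\chi'}$ is $\Gamma_{\chi'}$-equivariant for every tame
character $\chi'$ of $T'$. The projection formula therefore gives a
$\Gamma_{\chi'}$-equivariant isomorphism
\begin{equation}\label{projection}
H(f_!\mF,\chi')\is H(\mF,f^*\chi').
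\end{equation}

Now let $T$ be a maximal torus of $G$. Let $\rW^\circ_\chi\subset\rW_\chi$ be
generated by the reflections in the coroots $\check\alpha:\bG_m\to T$ with
$\check\alpha^*\chi=1$. We use the sign convention of \cite{BD,C3}.

\begin{definition}
An object $\mF$ of $D_\rW(T)$ is \emph{central} if $\rW^\circ_\chi$ acts
trivially on $H(\mF,\chi)$ for all $\chi$. It is \emph{strongly central} if
$\rW_\chi$ does. These objects form the full subcategories $D^\circ_\rW(T)$ and
$D^{st}_\rW(T)$ respectively.
\end{definition}

Both subcategories are monoidal, because they contain $\delta$ and
$H(\mF_1\star\mF_2,\chi)\is H(\mF_1,\chi)\otimes H(\mF_2,\chi)$ as
representations of $\rW_\chi$.

\subsection{}
Part (1) of the next lemma is due to Gabber and Loeser \cite[Section 3.4]{GL}.
The proof below adapts the familiar description of sheaves of Euler
characteristic zero on $\bG_m$ (cf.\ \cite[Section 8.5]{Ka}). It uses the
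Grothendieck--Ogg--Shafarevich formula \cite[2.2.1]{La}: a constructible sheaf
$\mH$ of generic rank $r$ on $\bG_m$ satisfies
\begin{equation}\label{GOS}
\sum_i(-1)^i\dim H^i_c(\bG_m,\mH)
=-\sum_{x\in\bG_m(k)}(r-\dim\mH_x)-\sum_{x\in\mathbb P^1(k)}\on{Swan}_x(\mH).
\end{equation}

\begin{lemma}\label{mellin}
Let $T$ be a torus and $\mK\in D(T)$.
\begin{enumerate}
\item If $H(\mK,\chi)=0$ for all $\chi$, then $\mK=0$.
\item An automorphism $b$ of $\mK$ of finite order that acts trivially on every
$H(\mK,\chi)$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $T=\bG_m$, and suppose $\mK\neq0$. For a sheaf $\mH$, the group
$H^2_c(T,\mH\otimes\mL_\chi)$ is nonzero exactly when $\chi^{-1}$ is a quotient
of the Galois representation on the generic stalk of $\mH$. This happens for
only finitely many $\chi$. After twisting $\mK$ we may thus assume that
$H^2_c(T,\mH^j(\mK))=0$ for all $j$. The spectral sequence
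$H^i_c(T,\mH^j(\mK))\Rightarrow H^{i+j}_c(T,\mK)=0$ then lies in the columns
$i=0,1$, so all its terms vanish.

Let $\mH=\mH^d(\mK)$ be the top nonzero cohomology sheaf. As $H^0_c(T,\mH)=0$,
each stalk of $\mH$ injects into the generic stalk. So every summand of the two
sums on the right of \eqref{GOS} is nonnegative, and hence zero. Therefore
$\mH$ is a tame local system. Since $\pi_1^t(T)$ is abelian, $\mH$ has a
quotient $\mL_\chi^{-1}$. Then
$H^{d+2}_c(T,\mK\otimes\mL_\chi)=H^2_c(T,\mH\otimes\mL_\chi)\neq0$, a
contradiction.

In general we use induction on $\dim T$, the case of a point being trivial.
Write $T=T_1\times\bG_m$, with projections $p_1,p_2$. For each tame character
$\eta$ of $\bG_m$, the complex $p_{1!}(\mK\otimes p_2^*\mL_\eta)$ satisfies the
hypothesis on $T_1$, so it vanishes. By base change, the restriction of $\mK$
to each fiber $\{x\}\times\bG_m$, $x\in T_1(k)$, satisfies the hypothesis. So
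these restrictions vanish, and $\mK=0$.

(2) Let $b^n=1$. The endomorphism $e=1+b+\dots+b^{n-1}$ acts as $n$ on every
$H(\mK,\chi)$, so its cone is zero by (1). Thus $e$ is invertible, and
$(b-1)e=0$ gives $b=1$.
\end{proof}

\section{Dual morphisms}

\subsection{}
We need two standard facts about a complex connected reductive group $\hat G$
with maximal torus $\hat T$.
\begin{enumerate}
\item[(A)] The centralizer of a subtorus is connected and reductive. The pairs
formed by a Borel subgroup and a maximal torus in it are all conjugate, and the
normalizer of such a pair is its torus \cite[Chapters 6 and 7]{S}.
\item[(B)] For $s\in\hat T$, the identity component $Z(s)^\circ$ of the
centralizer $Z(s)$ is reductive. Its roots are the roots of $\hat G$ that are
trivial on $s$, so their reflections generate its Weyl group
\cite[Section 2.2]{Hu}.
\end{enumerate}

Let $\hat G$ be dual to $G$. Thus $\hat T=\on{Hom}(X_*(T),\mathbb C^\times)$,
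the roots of $\hat G$ are the coroots of $G$, and
$\rW=N_{\hat G}(\hat T)/\hat T$, with $w$ acting on $\hat T$ by the dual of
$w^{-1}:T\to T$. Fix a field embedding $\iota:\barQ\to\mathbb C$ and a
topological generator $\gamma$ of $\pi_1^t(\bG_m)$. As
$\pi^t_1(T)=X_*(T)\otimes\pi_1^t(\bG_m)$, a tame character $\chi$ is determined
by the point
\[s_\chi\in\hat T,\qquad s_\chi(\lambda)=\iota\chi(\lambda\otimes\gamma).\]
Pulling $\chi$ back along a homomorphism of tori amounts to applying the dual
homomorphism to $s_\chi$. In particular $\check\alpha^*\chi=1$ if and only if
$\check\alpha(s_\chi)=1$. So if $n\in N_{\hat G}(\hat T)$ represents $w\in\rW$,
then, using (B),
\begin{equation}\label{dictionary}
w\in\rW_\chi\iff n\in Z(s_\chi),\qquad\quad
w\in\rW^\circ_\chi\iff n\in Z(s_\chi)^\circ.
\end{equation}

\subsection{}\label{setup}
Let $\hat\rho:\hat G'\to\hat G$ be any homomorphism of algebraic groups. As in
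\cite{C3}, choose the maximal tori so that $\hat\rho(\hat T')\subset\hat T$;
Remark \ref{tori} shows that this choice does not matter. Let $\rho:T\to T'$ be
dual to $\hat\rho|_{\hat T'}$.

Call $w\in\rW$ a \emph{lift} of $w'\in\rW'$ if $\rho w=w'\rho$ as maps
$T\to T'$. A \emph{lifting} for $\rho$ is a group homomorphism
$\sigma:\rW'\to\rW$ such that each $\sigma(w')$ is a lift of $w'$.

\begin{lemma}\label{lift}
\leavevmode
\begin{enumerate}
\item A lifting for $\rho$ exists.
\item Let $w$ be any lift of $w'$, let $\chi'$ be a tame character of $T'$, and
put $\chi=\rho^*\chi'$. If $w'\in\rW'_{\chi'}$, then $w\in\rW_\chi$. If
$w'\in(\rW'_{\chi'})^\circ$, then $w\in\rW^\circ_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat L\supset\hat T$ be the centralizer of $\hat\rho(\hat T')$ in
$\hat G$. It is connected and reductive by (A). Let $n\in N_{\hat G}(\hat T)$
and $n'\in N_{\hat G'}(\hat T')$ represent $w\in\rW$ and $w'\in\rW'$. By
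duality, $\rho w=w'\rho$ means that
$n\hat\rho(t)n^{-1}=\hat\rho(n'tn'^{-1})$ for all $t\in\hat T'$. In other words,
\begin{equation}\label{coset}
w\text{ is a lift of }w'\iff n\in\hat\rho(n')\hat L.
\end{equation}

(1) Fix a Borel subgroup $\hat B_L\supset\hat T$ of $\hat L$. The element
$\hat\rho(n')$ normalizes $\hat\rho(\hat T')$, hence $\hat L$. So
$w'\mapsto\hat\rho(n')\hat L$ is a homomorphism
$\rW'\to N_{\hat G}(\hat L)/\hat L$. By (A) for $\hat L$, the coset
$\hat\rho(n')\hat L$ contains an element $n$ normalizing $(\hat B_L,\hat T)$,
and $n$ is unique modulo $\hat T$. Put $\sigma(w')=n\hat T$. This is a lift of
$w'$ by \eqref{coset}, and uniqueness makes $\sigma$ multiplicative.

(2) We have $s_\chi=\hat\rho(s_{\chi'})$. Hence $\hat\rho$ maps $Z(s_{\chi'})$
into $Z(s_\chi)$, and therefore maps $Z(s_{\chi'})^\circ$ into
$Z(s_\chi)^\circ$. The connected group $\hat L$ centralizes $s_\chi$, so it too
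lies in $Z(s_\chi)^\circ$. Both claims now follow from \eqref{dictionary} and
\eqref{coset}.
\end{proof}

\section{Functorial transfers}

\subsection{Transfer for central complexes}
Keep the notation of Section \ref{setup} and choose a lifting $\sigma$. If
$\rW'$ acts on $T$ through $\sigma$, then $\rho$ is $\rW'$-equivariant. By
Section \ref{formal}, restricting the action and taking the direct image gives
a symmetric monoidal functor
\[\Phi_{\rho,\sigma}:\ D_\rW(T)\xrightarrow{\ \sigma^*\ }D_{\rW'}(T)
\xrightarrow{\ \rho_!\ }D_{\rW'}(T').\]
It sends $\mF$ to $\rho_!\mF$ with the structure maps $\rho_!(a_{\sigma(w')})$.

\begin{lemma}\label{central}
The functor $\Phi_{\rho,\sigma}$ preserves central complexes and strongly
central complexes.
\end{lemma}

\begin{proof}
Let $\chi=\rho^*\chi'$. By \eqref{projection}, an element $w'\in\rW'_{\chi'}$
acts on $H(\rho_!\mF,\chi')$ as $\sigma(w')$ acts on $H(\mF,\chi)$. By Lemma
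\ref{lift}(2), $\sigma$ maps $\rW'_{\chi'}$ into $\rW_\chi$ and
$(\rW'_{\chi'})^\circ$ into $\rW^\circ_\chi$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\mF$ be central. If $w_1,w_2\in\rW$ satisfy $\rho w_1=\rho w_2$, then
$\rho_!(a_{w_1})=\rho_!(a_{w_2})$.
\end{lemma}

\begin{proof}
Put $u=w_1w_2^{-1}$, so that $\rho u=\rho$. By the cocycle condition,
$b=\rho_!(a_u)$ is an automorphism of $\rho_!\mF$ of finite order, and
$\rho_!(a_{w_1})=b\circ\rho_!(a_{w_2})$. Apply \eqref{projection} to the group
$\langle u\rangle$, acting trivially on $T'$. It shows that $b$ acts on
$H(\rho_!\mF,\chi')$ as $u$ acts on $H(\mF,\rho^*\chi')$. But $u$ is a lift of
$1\in\rW'$, so $u\in\rW^\circ_{\rho^*\chi'}$ for every $\chi'$ by Lemma
\ref{lift}(2). As $\mF$ is central, these actions are trivial, and $b=1$ by
Lemma \ref{mellin}(2).
\end{proof}

\begin{thm}[Chen]\label{main}
Let $G,G'$ be connected reductive groups over $k$, and let
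$\hat\rho:\hat G'\to\hat G$ be a homomorphism.
\begin{enumerate}
\item The functor $\Phi_{\rho,\sigma}$ restricts to symmetric monoidal functors
\[\Phi_{\hat\rho}=\rho_!:D^\circ_\rW(T)\to D^\circ_{\rW'}(T'),\qquad
  \Phi_{\hat\rho}=\rho_!:D^{st}_\rW(T)\to D^{st}_{\rW'}(T')\]
that do not depend on $\sigma$. The structure map of $\Phi_{\hat\rho}(\mF)$ at
$w'$ is $\rho_!(a_w)$ for any lift $w$ of $w'$.
\item For a second homomorphism $\hat\rho':\hat G''\to\hat G'$, the canonical
isomorphism $\rho'_!\rho_!\is(\rho'\rho)_!$ is an isomorphism of monoidal
functors
\[\Phi_{\hat\rho'}\circ\Phi_{\hat\rho}\is\Phi_{\hat\rho\circ\hat\rho'}.\]
These isomorphisms are associative, and $\Phi_{\on{id}}=\on{id}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The restrictions exist by Lemma \ref{central}. The lifting enters
$\Phi_{\rho,\sigma}$ only through the maps $\rho_!(a_{\sigma(w')})$. By Lemma
\ref{rigid}, these are unchanged when $\sigma(w')$ is replaced by any other
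lift of $w'$.

(2) If $\sigma'$ is a lifting for $\rho'$, then $\sigma\sigma'$ is a lifting
for $\rho'\rho$. By (1) we may use it to compute
$\Phi_{\hat\rho\circ\hat\rho'}$. Both sides then have the structure map
$\rho'_!\rho_!(a_{\sigma\sigma'(w'')})$ at $w''\in\rW''$, so the canonical
isomorphism is $\rW''$-equivariant. It is monoidal and associative because it
is so on underlying complexes. For $\hat\rho=\on{id}$ take $\sigma=\on{id}$.
\end{proof}

By \eqref{coset}, our lifts are exactly those used in \cite{C3}. So the last
sentence of Theorem \ref{main}(1) shows that $\Phi_{\hat\rho}$ is the functor
constructed there.

\begin{remark}\label{tori}
If the maximal tori are fixed in advance, one first replaces $\hat\rho$ by a
conjugate that maps $\hat T'$ into $\hat T$. Up to canonical isomorphism, the
functor does not depend on the conjugate.

Indeed, let $\hat\rho$ and $\hat\rho_1=\on{Ad}(g)\circ\hat\rho$ both map
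$\hat T'$ into $\hat T$. Then $\hat T$ and $g^{-1}\hat Tg$ are maximal tori of
the centralizer $\hat L$ of $\hat\rho(\hat T')$. So $g\hat L$ meets
$N_{\hat G}(\hat T)$, and $\rho_1=\rho v$ for some $v\in\rW$. Consider the
monoidal isomorphism $\rho_!(a_v):\rho_{1!}\mF\to\rho_!\mF$. If $w$ lifts $w'$
for $\rho$, then $v^{-1}wv$ lifts $w'$ for $\rho_1$, and
\[a_v\circ v_!(a_{v^{-1}wv})=a_{wv}=a_w\circ w_!(a_v).\]
Hence $\rho_!(a_v)$ is $\rW'$-equivariant. By Lemma \ref{rigid} it does not
depend on $v$. These isomorphisms
$\Phi_{\hat\rho_1}\is\Phi_{\hat\rho}$ are transitive by the cocycle condition.
They also respect Theorem \ref{main}(2): if $\rho'_1=\rho'v'$, then the
isomorphisms attached to $v$ and $v'$ compose to
$(\rho'\rho)_!(a_{\sigma(v')v})$, which is the one attached to
$\rho'_1\rho_1=\rho'\rho\,\sigma(v')v$.
\end{remark}

\begin{example}
Centrality is not needed to define $\Phi_{\rho,\sigma}$, but it is needed for
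independence of $\sigma$. Let $V$ be the standard representation of $SL_2$.
Since $V\otimes V\is S^2V\oplus\mathbb C$, we have conjugate composites
\[SL_2\to SL_2\times SL_2\to GL_4,\qquad SL_2\to GL_3\times GL_1\to GL_4.\]
Ordering the weights as $(2,0,0,-2)$, both give the same map $\rho$. For each
of the four arrows $\hat L$ is a torus, so the lifting is unique. The two
composite liftings send the reflection to $(14)(23)$ and to $(14)$. The
corresponding functors send the non-central object $\delta\otimes\on{sign}$ to
the non-isomorphic objects $\delta$ and $\delta\otimes\on{sign}$. In
particular, one cannot avoid Lemma \ref{rigid} by assigning a lifting to each
$\rho$ compatibly with composition.
\end{example}

\subsection{Transfer for bi-Whittaker categories and vanishing complexes}
Since the functor is the same, the applications in \cite{C3} follow from
Theorem \ref{main} as they do there. We recall two of these deductions, which
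are Chen's.

Bezrukavnikov and Deshpande \cite[Theorems 1.3 and 1.4]{BD} construct two
monoidal equivalences. One is $\xi_G:\on{Wh}_G\is D^\circ_\rW(T)$, where
$\on{Wh}_G$ is the bi-Whittaker category. The other identifies the category
$D^\circ_G(G)$ of vanishing complexes with the category of $\rW$-equivariant
complexes on the adjoint quotient stack $T/T$ whose pullback to $T$ is central.
Pullback along the two maps $T\to T/T\to T$ then gives monoidal functors
\[\on{Res}_\rW:D^\circ_G(G)\to D^\circ_\rW(T),\qquad
  \on{Ind}_\rW:D^\circ_\rW(T)\to D^\circ_G(G)\]
with $\on{Res}_\rW\circ\on{Ind}_\rW\is\on{id}$. A vanishing complex is
\emph{stable} if its image under $\on{Res}_\rW$ is strongly central.

\begin{corollary}
The functors
\[\xi_{G'}^{-1}\circ\Phi_{\hat\rho}\circ\xi_G:\on{Wh}_G\to\on{Wh}_{G'},\qquad
\on{Ind}_{\rW'}\circ\Phi_{\hat\rho}\circ\on{Res}_\rW:
D^\circ_G(G)\to D^\circ_{G'}(G')\]
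are monoidal and compatible with composition in $\hat\rho$. The second
preserves stable complexes.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} after cancelling $\xi_{G'}\circ\xi_{G'}^{-1}$ and
$\on{Res}_{\rW'}\circ\on{Ind}_{\rW'}$.
\end{proof}

\end{document}
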